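\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\rm d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\pend}{p_{\rm end}}
\newcommand{\fk}{f_{\rm KPZ}}
\begin{document}

\title{Exact amplitudes of ageing in the one-dimensional Kardar-Parisi-Zhang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the ageing of an initially flat Kardar-Parisi-Zhang interface in one dimension, in the scaling limit.
For $t\gg s$ we prove that the two-time correlator behaves as
$\Gamma s^{4/3}t^{-2/3}\pend(r/t^{2/3})$, where $\pend$ is the endpoint density of the directed polymer and
$\Gamma>0$ is a universal constant, for which we give a formula. This decay was previously established only up to a
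sub-polynomial factor. We also prove that the linear response crosses over continuously from the stationary
scaling function to $\pend$. Hence $\lambda_C=\lambda_R=1$ and $a'=a=-1/3$, with no logarithmic factors, and the
logarithmic extension of local scale-invariance cannot give the exact autoresponse scaling function.
\end{abstract}

\maketitle

Growing interfaces are among the few interacting systems whose behaviour far from equilibrium can be found exactly.
For the one-dimensional Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ}, the large-scale limit has been constructed
\cite{MQR,DOV}, and many of its equal-time properties have been measured in liquid crystals \cite{TS}.
Much less is known about observables which involve two times.

Such observables describe {\em ageing}. Consider the Cole-Hopf solution of
\begin{equation}\label{kpz}
\partial_t h=\tfrac14\,\partial_r^2h+\tfrac14\,(\partial_rh)^2+\eta+j,\qquad h(0,r)=0,
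\end{equation}
where $\eta$ is a space-time white noise of unit strength and $j$ is an external field. Other coefficients are reduced to
these by a change of units. For $t>s$ and at $j=0$, the correlator and the response are
\begin{equation}
C(t,s;r)=\Cov\bigl(h(t,0),h(s,r)\bigr),\qquad R(t,s;r)=\frac{\delta\av{h(t,0)}}{\delta j(s,r)} .
\end{equation}
Simple ageing means that for large times $C(t,s;0)=s^{-b}f_C(y)$ and $R(t,s;0)=s^{-1-a}f_R(y)$, with $y=t/s$.
The exponents $\lambda_{C,R}$ are defined by $f_{C,R}(y)\sim y^{-\lambda_{C,R}/z}$ for $y\to\infty$, where $z=3/2$.
A further exponent $a'$ is defined by $f_R(y)\sim(y-1)^{-1-a'}$ for $y\to1$.

Henkel, Noh and Pleimling \cite{HNP} found $a=-1/3$, $b=-2/3$ and $\lambda_C=\lambda_R=1$ in simulations. They fitted the
autoresponse very accurately by the logarithmic extension of local scale-invariance (LSI) \cite{LLSI}, with
$a'\approx-0.82$. The value $\lambda_C=1$ is also predicted by heuristic arguments \cite{KK,FS}. The strongest rigorous result we
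know of is due to Basu, Ganguly and Zhang \cite{BGZ}, who showed that for large $y$ and some constant $K$
\begin{equation}\label{bgz}
K^{-1}y^{-2/3}\le f_C(y)\le K\,y^{-2/3}\exp\bigl(K\ln^{5/6}y\bigr),
\end{equation}
and conjectured that the last factor is spurious. The limit $y\to1$ of $f_C$ is known, as is the large-$y$
amplitude for a droplet \cite{FO}. Recent work on the flat case concerns the decay of $C$ in $r$ at fixed times \cite{CP} and an
equal-time identity \cite{GQX}. Exact multi-time formul{\ae} exist \cite{Liu}, but to our knowledge the asymptotics of
$f_C$ has not been extracted from them. The response is known exactly in the stationary state \cite{MT,Pim22}.
For a flat start we know of no analytical result on $f_R$.

Here we replace (\ref{bgz}) by an asymptotic equality, which includes the amplitude and the dependence on $r$.
We also determine both limits of the response, and use them to test LSI.

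To state the results, let $\cA_1,\cA_2$ be independent Airy$_1$ and Airy$_2$ processes, and put
$H(w)=2^{1/3}\cA_1(2^{-2/3}w)$ and $g(w)=\cA_2(w)-w^2$. Let $B$ be a two-sided Brownian motion and $\cB$ a two-sided
three-dimensional Bessel process, both vanishing at $0$ and independent of $\cA_1,\cA_2$. All Brownian objects have variance $2$
per unit length. We use the variables
\begin{equation}
\eps=\Bigl(\frac{s}{t-s}\Bigr)^{2/3}=(y-1)^{-2/3},\qquad x=\frac{r}{(t-s)^{2/3}} .
\end{equation}
Set $W_\eps(w)=\eps^{1/2}[H(w/\eps)-H(0)]$, together with $W_0=0$ and $W_\infty=B$. Let $X_\eps$ be the position of the maximum
of $g+W_\eps$, and let $p_\eps(x)\D x$ be its law. The two extreme cases are known exactly: $p_0=\pend$ is the polymer endpoint
density \cite{MFQR}, and $p_\infty=\fk$ is the stationary scaling function of Pr\"ahofer and Spohn \cite{PS,MT,Pim22}.
We shall prove three statements.

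\medskip\noindent
(A) {\em As $\ell\to\infty$, $\ell^{-2/3}C(\ell t,\ell s;\ell^{2/3}r)$ converges for every $r$, and
$\ell^{2/3}R(\ell t,\ell s;\ell^{2/3}r)$ converges weakly as a measure in $r$. The limits are}
\begin{equation}\label{A}
C_*(t,s;r)=s^{2/3}\,\Cov\Bigl(\max_w\bigl[H(w)+\eps^{-1/2}g(\eps w)\bigr],\,H(x/\eps)\Bigr),\qquad
R_*(t,s;r)=(t-s)^{-2/3}p_\eps(x).
\end{equation}

\noindent
(B) {\em The density $p_\eps(x)$ exists and is jointly continuous in $(\eps,x)\in[0,\infty]\times\mathbb{R}$, both ends of the
$\eps$-range included. Furthermore, $p_\eps(0)>0$ for every $\eps\in[0,\infty]$.}

\medskip\noindent
(C) {\em As $t/s\to\infty$, uniformly for bounded $x$,}
\begin{equation}\label{C}
C_*(t,s;r)=s^{4/3}(t-s)^{-2/3}\bigl[\,\Gamma\,\pend(x)+o(1)\bigr],\qquad
\Gamma=\int_{\mathbb{R}}\D q\,\av{\Cov_H\Bigl(\max_w\,[H(w)-\cB(w)],\,H(q)\Bigr)}_{\cB},
\end{equation}
{\em and $0<\Gamma<\infty$. Here the covariance is taken over $H$ at fixed $\cB$.}
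\medskip

Statement (A) gives $a=-1/3$ and $b=-2/3$. It is a short consequence of known convergence theorems; see \cite{FS,FO,DZ} for
closely related results. The new results are (B) and (C). From now on, $f_C$ and $f_R$ are defined by $C_*$ and $R_*$ at $r=0$.
Their limits, which follow at once from (B) and (C), are collected in table~\ref{tab1}.

\begin{table}[h]
\begin{tabular}{|l|l|l|}\hline
 & earlier work & this work \\ \hline
$f_C(y)$, $y\to\infty$ & $y^{-2/3+o(1)}$, proved \cite{BGZ} & $\Gamma\,\pend(0)\,y^{-2/3}$ \\
$f_R(y)$, $y\to\infty$ & $\propto y^{-2/3}$, simulated \cite{HNP} & $\pend(0)\,y^{-2/3}$ \\
$f_R(y)$, $y\to1$ & $\propto(y-1)^{-0.18}\ln^2(y-1)$, fitted \cite{HNP} & $\fk(0)\,(y-1)^{-2/3}$ \\ \hline
\end{tabular}
\caption{Leading behaviour of the ageing scaling functions for a flat initial state.\label{tab1}}
\end{table}

Besides classical facts on Brownian motion, the proofs use the following results.
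Below, $K$ stands for finite constants which may change from line to line, $\|\cdot\|_k$ is the $L^k$ norm, and
$\av{U;E}$ is the average of $U$ times the indicator of the event $E$.

(i) Let $Z(t|s,r)$ be the propagator, from $(s,r)$ to $(t,0)$, of the linear equation satisfied by $e^h$, and let $u=t-s$.
Then $\ln Z(t|s,r)+r^2/u$ is stationary in $r$ and independent of $h(s,\cdot)$ \cite{ACQ}. For large $u$ and $s$,
$u^{-1/3}[\ln Z(t|s,u^{2/3}w)+u/12]\to g(w)$ and $s^{-1/3}[h(s,s^{2/3}w)+s/12]\to H(w)$, in law and uniformly on compact
sets \cite{conv}. All one-point moments of the latter process are bounded uniformly in $s\ge1$ \cite{CG}.

(ii) On any compact interval, the increments of $g$ have a bounded density with respect to Brownian motion. Moreover, there is a
continuous process $\tilde g$ on $\mathbb{R}$ with $\PP(g\in E)\le K\,\PP(\tilde g\in E)$ for all $E$, which, given its values
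outside $(x-1,x+1)$, is a Brownian bridge on that interval. Both results are due to Dauvergne \cite{Dau}. The constant $K$ does
not depend on $x$, since a translation changes $g$ in law only by an affine function.

(iii) The processes $\cA_2$ and $H$ are continuous, stationary and reflection-symmetric, with Tracy-Widom marginals. As $\eps\to\infty$,
$W_\eps\to B$ in finite-dimensional distributions \cite{QR,MQR}. One can write $H(w)=\max_{w'}\cL(w',w)$, where the Airy sheet $\cL$
is distributed in either argument as $g$ centred at the other argument, and where $\cL(w',w)-\cL(w',0)$ is non-decreasing in $w'$ for
$w>0$ \cite{DOV,NQR}.

(iv) In finite-dimensional distributions, $H$ is the limit of rescaled point-to-line passage times in exponential last-passage
percolation. For large enough systems, the optimal path moves further than $n$ rescaled units from its starting position with
probability at most $Ke^{-n^3/K}$ \cite{BBF}.

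\medskip
We begin with some a priori bounds. Let $S=\cA_2+W_\eps$, which has stationary increments. For every $k\ge1$ and $n>0$, uniformly in
$\eps\in[0,\infty]$,
\begin{equation}\label{mom}
\Bigl\|\sup_{|w|\le n}|S(w)-S(0)|\Bigr\|_k\le K_k\,n^{1/2},\qquad \PP(|X_\eps|\ge n)\le K_k\,n^{-k}.
\end{equation}
The second bound follows from the first by summing over dyadic ranges of $|X_\eps|$, because $S(X_\eps)-S(0)\ge X_\eps^2$.
By Kolmogorov's criterion, the first follows once the increments of $\cA_2$ and $H$ over a distance $w$ have $L^k$ norms at most
$K_kw^{1/2}$. For $w\ge1$ this is clear from the one-point laws. For $w\le1$ and the process $\cA_2$ it follows from (ii), so that
(\ref{mom}) holds for $\eps=0$. As for $H$, if the maximiser which defines $H(w)$ lies to the left of $c/4$, then (iii) gives
$H(w)-H(0)\le\cL(c/4,w)-\cL(c/4,0)$, and the right side has the law of $g(w)-g(0)+cw/2$. Hence for $0<w\le1$
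\[
\PP\bigl(H(w)-H(0)>c\sqrt w\bigr)\le\PP(X_0>c/4-1)+\PP\bigl(g(w)-g(0)>c\sqrt w/2\bigr).
\]
This decays faster than any power of $c$, uniformly in $w$. Reflection symmetry gives the other tail, and (\ref{mom}) is proved.
By stationarity, it also follows that $Q=\sup_w|H(w)|(1+|w|)^{-1/40}$ has finite moments of all orders.

Galilei-invariance enters as follows. Put $G=g+W_\eps$, and let $X(v)$ be the rightmost maximiser of $G(w)+2vw$, or equivalently of
$S(w)-(w-v)^2$. Then $X(0)=X_\eps$, and
\begin{equation}\label{gal}
X(v)\ \text{is non-decreasing},\qquad Y(v)=X(v)-v\ \text{is a stationary process}.
\end{equation}
The maximum of $G(w)+2vw$ is convex in $v$, so the maximiser is unique for all but countably many $v$. By stationarity, it is almost surely
unique for each fixed $v$ (compare \cite{Pim14}).

\medskip
We can now prove (A). With $\kappa=(t-s)^{1/3}$, define
\[
G_\kappa(w)=\frac{\ln[\kappa^2Z(t|s,\kappa^2w)]+h(s,\kappa^2w)+t/12}{\kappa},\qquad
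\Lambda(v)=\frac1\kappa\ln\int\D w\;e^{\kappa[G_\kappa(w)+2vw]} .
\]
Then $h(t,0)+t/12=\kappa\Lambda(0)$. A field which acts only at time $s$ is simply added to $h(s,\cdot)$. Therefore
$\kappa^2R(t,s;\kappa^2w)$ is the average of the normalised Gibbs weight $e^{\kappa[G_\kappa(w)-\Lambda(0)]}$, as in \cite{MT}.
Since $G_\kappa(w)+w^2$ is stationary, $\Lambda(\pm1)$ has the law of $\Lambda(0)+1$, which is tight by (i). The Gibbs weight of
$\{\pm w>n\}$ is at most $e^{\kappa[\Lambda(\pm1)-\Lambda(0)-2n]}$, so large $|w|$ is negligible. On compact sets, at fixed $t/s$,
$G_\kappa$ converges in law to $g+\eps^{1/2}H(\cdot/\eps)$, jointly with the rescaled $h(s,\cdot)$. By Laplace's method, $\Lambda(0)$
converges to the maximum of this process, and the Gibbs weight to a point mass at its unique maximiser. The moment bounds in (i) give
the convergence of the covariance. This proves (A), apart from the existence of a density, which belongs to (B).

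\medskip
We turn to (B). Its core is the following estimate, which is uniform in $\eps$. For a closed interval $J$ of small length $\delta$, and for $|v|\le\delta$,
\begin{equation}\label{key}
\PP\bigl(X(0)\in J,\ X(v)\notin J\bigr)\le K\delta^{9/8}.
\end{equation}

To prove it, we single out one Gaussian mode of the bridge in (ii). If $\phi$ is continuous, piecewise linear and supported in $[x-1,x+1]$, then
$\tilde g=\tilde g_0+\xi\phi$, where $\xi=\int\phi'\D\tilde g/\int\phi'^2$ is Gaussian with variance $2/\int\phi'^2$ and independent of $\tilde g_0$.
For $\rho\le1/4$ we use two such functions:
\begin{itemize}
\item $\phi_1(w)=w-x$ for $|w-x|\le2\rho$, returning linearly to zero at $|w-x|=4\rho$. The density of $\xi$ is at most $K\rho^{1/2}$.
\item $\phi_2(w)=1$ for $|w-x|\le\rho$, returning linearly to zero at $|w-x|=2\rho$. The density of $\xi$ is at most $K\rho^{-1/2}$.
\end{itemize}
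Let $J=[x-\delta,x]$, $\rho=\delta^{1/4}$ and $v>0$; the case $v<0$ is the mirror image. On the event in (\ref{key}) one has $X(v)>x$, and
there are three possibilities.

First, $X(v)>x+\delta^{-1/2}$. Then $X(v)-X(0)>\delta^{-1/2}$, which has probability at most $K\delta^{3/2}$ by (\ref{mom}) and (\ref{gal}).

Second, $x<X(v)\le x+2\rho$. The difference between the maxima of $G(w)+c\,(w-x)$ over $[x,x+2\rho]$ and over $[x-2\rho,x]$ is
non-decreasing in $c$. It is non-positive at $c=0$ and positive at $c=2v$. So the threshold at which it becomes positive lies in $[0,2\delta]$.
Replace $g$ by $\tilde g$ and use $\phi_1$. A change of $\xi$ translates the threshold by the opposite amount. The probability is thus at most
$K\delta\rho^{1/2}=K\delta^{9/8}$.

Third, $x+2\rho<X(v)\le x+\delta^{-1/2}$. Let $M_{\rm in}$ and $M_{\rm out}$ be the suprema of $G$ over $|w-x|\le\rho$ and over $|w-x|\ge2\rho$.
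Optimality of $X(0)$ and of $X(v)$ gives $0\le M_{\rm in}-M_{\rm out}\le4\delta^{1/2}$. In addition, the event $E$ that $M_{\rm in}$ is attained in $J$ occurs.
Replace $g$ by $\tilde g$ and use $\phi_2$. Neither $E$ nor $M_{\rm out}$ depends on $\xi$, while $M_{\rm in}$ is translated by $\xi$.
The probability is thus at most $K\delta^{1/2}\rho^{-1/2}\PP(E)$, where $E$ now refers to $\tilde g+W_\eps$.
We bound $\PP(E)$ by a translation argument, as in \cite{SS}. The translates of $E$ by $2i\delta$, with $0\le i<\lfloor\rho/2\delta\rfloor$, are
equally likely, because a Brownian bridge of any slope has stationary increments, and so has $W_\eps$. If two of them occurred, the maximum over one window would be
attained at two points. This has probability zero, since it can happen only for countably many values of the mode along $\phi_1$. Hence
$\PP(E)\le K\delta/\rho$, and the third case contributes $K\delta^{3/2}\rho^{-3/2}=K\delta^{9/8}$. This proves (\ref{key}). The bound on $\PP(E)$ also
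shows that $X(0)$ has no atoms.

Let $\pi$ be the law of $X(0)$. By (\ref{gal}), $\pi(J-v)=\PP(X(v)\in J)$, and (\ref{key}) also holds with $X(0)$ and $X(v)$ exchanged. Therefore
\begin{equation}\label{shift}
|\pi(J)-\pi(J-v)|\le K\delta^{9/8}\qquad\text{for }|J|=\delta,\ |v|\le\delta .
\end{equation}
The local average $\pi([x-\delta,x])/\delta$ thus changes by at most $K\delta^{1/8}$ when $\delta$ is doubled, or when $x$ is moved by at most $\delta$.
Along dyadic $\delta\to0$, these averages converge uniformly to a density which is bounded and H\"older-continuous with exponent $1/8$,
with constants independent of $\eps$.

The law of $W_\eps$, in the topology of locally uniform convergence, is continuous in $\eps\in[0,\infty]$. At $\eps=0$ this follows from $Q<\infty$,
and at $\eps=\infty$ from (iii) and the increment bounds. Since the maximiser is unique and tight, the law of $X_\eps$ is weakly continuous in $\eps$.
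The densities are equicontinuous, so $p_\eps(x)$ is jointly continuous.

It remains to show that $p_\eps(0)>0$. By (\ref{gal}), $Y$ decreases at most at unit speed. To pass from above $\delta$ to below $-\delta$, it must spend a
time of at least $2\delta$ in $[-\delta,\delta]$. Averaging this occupation time over $[0,V]$ and letting $\delta\to0$ gives
$Vp_\eps(0)\ge\PP(Y(0)>0>Y(V))$. By stationarity, the opposite change of sign is equally likely. So if $p_\eps(0)=0$, then for every $v$ the
signs of $Y(v)$ and $Y(0)$ agree almost surely. Now $M(v)=\max_w[S(w)-(w-v)^2]$ satisfies $M(V)-M(0)=2\int_0^VY\,\D v$, and we would obtain
$\av{|M(V)-M(0)|}=2V\av{|Y(0)|}$. But $M-S$ is stationary and integrable, so the left side is $O(V^{1/2})$ by (\ref{mom}).
This contradiction completes the proof of (B).

\medskip
Next, we prove (C). The picture is that of \cite{FS,BGZ}: the two heights are correlated only if the optimal path passes within a distance of order
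$s^{2/3}$ of the point $(s,r)$, which has a probability of order $\eps$. To obtain the amplitude we need the limiting law of the environment on this rare event.
Fix $x_0$ and let $|x|\le x_0$; constants may now depend on $x_0$. Let $m=X_0$ be the maximiser of $g$, and put
\[
\theta_\eps(w)=\eps^{-1/2}[g(m+\eps w)-g(m)],\qquad q_\eps=\frac{x-m}{\eps},\qquad
\gamma(\theta,q)=\Cov_H\Bigl(\sup_w\,[H(w)+\theta(w)],\,H(q)\Bigr).
\]
Conditioning on $g$ in (\ref{A}) and using the stationarity of $H$, we have $C_*=s^{2/3}\av{\gamma(\theta_\eps,q_\eps)}$. So we must show that
\begin{equation}\label{goal}
\eps^{-1}\av{\gamma(\theta_\eps,q_\eps)}\longrightarrow p_0(x)\int\D q\,\av{\gamma(-\cB,q)}\qquad(\eps\to0).
\end{equation}
Call $\theta$ {\em $L$-good} if $\theta(w)\le-|w|^{1/20}$ for all $|w|\ge L$. Almost surely, $\theta_\eps$ is $L$-good for large $L$ because of the
parabola in $g$, and so is $-\cB$ by the rate of escape of three-dimensional Brownian motion \cite{DE}. We need four estimates.

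The first says that $\gamma$ is small unless $\theta$ is nearly maximal close to $q$. Let $\theta$ take values in $[-\infty,0]$, with $\theta(0)=0$,
and let it be $L$-good for some $L$. Then, with constants independent of $\theta$ and $L$,
\begin{equation}\label{e1}
|\gamma(\theta,q)|\le K_k\,(1+d)^{-k},\qquad d=d(\theta,q)=\inf_w\,\bigl[\,|w-q|-\theta(w)\bigr].
\end{equation}
To see this, consider in (iv) the optimal paths from $0$ and $\pm n$. Outside an event of probability $Ke^{-n^3/K}$, each stays within $n/3$ of its starting
position. Optimal paths do not cross. The passage time from $0$ and those from $|w|\ge n$ then agree with passage times restricted to two disjoint
regions, which are independent. The joint law is thus within $Ke^{-n^3/K}$ of the product law in total variation, and this bound survives the limit.
(This is the two-sided version of an argument in \cite{BB,CP}.) Davydov's inequality \cite{Dav} now gives
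\begin{equation}\label{mix}
|\Cov(D,H(q))|\le Ke^{-n^3/K}\|D\|_4\qquad\text{if $D$ depends only on $H(w)$ with $|w-q|\ge n$}.
\end{equation}
Let $F=\sup(H+\theta)$ and $F_n=\max\{-d/2,\ \sup_{|w-q|\ge n}(H+\theta)\}$. Since $\theta$ is $L$-good and $Q$ has all moments, $F_n\to-d/2$ in $L^2$. Hence
\[
F=-d/2+(F-F_0)+\sum_{n\ge0}D_n,\qquad D_n=F_n-F_{n+1}.
\]
From $F\ge H(0)$ we get $|F-F_0|\le(-H(0)-d/2)_+$, whose $L^2$ norm decays faster than any power of $d$. Let $H_n$ be the supremum of $H$ over
$n\le|w-q|\le n+1$. Its moments are bounded uniformly in $n$. On this set $\theta\le\min(0,n+1-d)$. For $n\le d/4$ we therefore have
$0\le D_n\le(H_n+1-d/4)_+$, which again decays in $L^2$ faster than any power of $d$. For $n>d/4$ we have $\|D_n\|_4\le K(1+d)$, and (\ref{mix}) applies to $D_n$.
Summing over $n$ proves (\ref{e1}).

The second estimate describes the neighbourhood of the maximum, where a Bessel process is known to appear \cite{DSV}. For every non-negative
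functional $\Phi$ of a position and of a path on $[-1,1]$,
\begin{equation}\label{e2}
\av{\Phi\bigl(m,\,g(m)-g(m+\cdot)\bigr);\ |m|\le x_0+1}\le K\int_{|m'|\le x_0+1}\D m'\,\av{\Phi(m',\cB)} .
\end{equation}
Indeed, by (ii) we may replace $g$ by a Brownian motion on $[-x_0-3,x_0+3]$, and $m$ by its maximiser on that interval. The arcsine density of this maximiser is bounded in the
range considered. Given the maximiser, the two sides are independent meanders of lengths $l\ge2$ \cite{Den}. A meander has the density
$\cB(l)^{-1}/\av{\cB(l)^{-1}}$ with respect to the Bessel process \cite{Imh}. After restriction to $[0,1]$, this density is at most $[l/(l-1)]^{1/2}\le\sqrt2$,
which proves (\ref{e2}). We shall combine it with
\begin{equation}\label{bes}
\av{\bigl(1+d(-\cB,q)\bigr)^{-4}}\le K(1+|q|)^{-3/2}.
\end{equation}
For this, let $1\le c\le|q|/2$. If $d(-\cB,q)\le c$, a three-dimensional Brownian motion visits the ball of radius $c$ during $[|q|-c,|q|+c]$. By the strong
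Markov property, it then lies in the ball of radius $2c$ at time $|q|+c$ with a probability bounded below. So $\PP(d\le c)\le Kc^3|q|^{-3/2}$.
The same bound is trivial for $c\ge\max(1,|q|/2)$, and a sum over dyadic $c$ gives (\ref{bes}).

The third estimate excludes distant rivals of the maximum. Let $T_\eps$ be the event that each of the sets $|w-x|\le\eps^{9/10}$ and $|w-x|\ge1/2$
contains a point where $g\ge g(m)-\eps^{2/5}$. Then
\begin{equation}\label{e3}
\PP(T_\eps)\le K\eps^{6/5}.
\end{equation}
By (\ref{mom}), $|g(w)-g(x)|\le\eps^{2/5}$ throughout the first set, except with a probability smaller than any power of $\eps$. With $\sigma=2\eps^{2/5}$, the event $T_\eps$ then implies
\[
\Bigl|\sup_{|w-x|\ge1/2}g(w)-g(x)\Bigr|\le\sigma\qquad\text{and}\qquad\max_{|w-x|\le1/4}g(w)\le g(x)+\sigma .
\]
Pass to $\tilde g$ and use $\phi_2$ with $\rho=1/4$. Given $\tilde g_0$, the first condition has probability at most $K\sigma$, and the second does not involve $\xi$.
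Given $c_\pm=\tilde g(x)-\tilde g(x\pm\frac14)$, the reflection principle for two independent bridges bounds the probability of the second by
\[
16\sigma^2(\sigma+c_+)_+(\sigma+c_-)_+\le4\sigma^2(2\sigma+c_++c_-)^2 .
\]
The sum $c_++c_-$ is a standard Gaussian, whatever the slope of the bridge. The total is at most $K\sigma^3$, which is (\ref{e3}).

The fourth estimate is a local limit theorem. Let $\psi$ be a bounded Lipschitz functional of a path on $[-L,L]$, and let $I$ be a bounded interval.
Then, uniformly in $|x|\le x_0$,
\begin{equation}\label{e4}
\eps^{-1}\av{\psi(\theta_\eps);\ q_\eps\in I}\longrightarrow|I|\;p_0(x)\av{\psi(-\cB)} .
\end{equation}
We first sharpen (\ref{key}) for $G=g$ and $J\subset[-x_0-1,x_0+1]$. If $X(0)$ and $X(v)$ are distinct points of $J$, then $g(m)-g(m+w)\le2\delta|w|$ for some $0<|w|\le1$.
By (\ref{e2}) and time inversion, this has probability at most $K\delta\,\PP(\inf_{w\ge1}\cB(w)\le2\delta)\le K\delta^2$. Hence
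\begin{equation}\label{key2}
\PP\bigl(X(0)\in J,\ X(v)\ne X(0)\bigr)\le K\delta^{9/8}.
\end{equation}
Let $\Theta_v(w)=\eps^{-1/2}[\cA_2(X(v)+\eps w)-\cA_2(X(v))]$. The pair $(Y(v),\Theta_v)$ is stationary in $v$, and $\Theta_v=\Theta_0$ whenever $X(v)=X(0)$.
By (\ref{key2}), the signed measure $\pi_\eps(J)=\av{\psi(\Theta_0);\ m\in J}$ satisfies (\ref{shift}) on compact sets, uniformly in $\eps$. As before, its densities are
uniformly bounded and equicontinuous there. For bounded $m$, the paths $\Theta_0$ and $\theta_\eps$ differ by $O(\eps^{1/2})$ on $[-L,L]$, so they may be
exchanged inside $\psi$.

To identify the limit of $\pi_\eps$, fix a bounded interval $J$. By (\ref{e2}), there is a bounded functional $U$ with $\av{U(\cB)}=\PP(m\in J)$, such that for $\eps L\le1$
\[
\av{\psi(\theta_\eps);\ m\in J}=\av{U(\cB)\;\psi\bigl(-\eps^{-1/2}\cB(\eps\,\cdot)\bigr)} .
\]
The second factor depends only on $\cB$ in $[-\eps L,\eps L]$. The conditional average of $U$, given this piece of the path, tends to $\av{U}$ in $L^1$, by
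backward martingale convergence and Blumenthal's zero-one law. Since $\cB$ is scale-invariant, $\pi_\eps(J)\to\PP(m\in J)\av{\psi(-\cB)}$.
By equicontinuity, the density of $\pi_\eps$ converges locally uniformly to $p_0\av{\psi(-\cB)}$. Integration over $x-\eps I$ gives (\ref{e4}).

We now assemble (\ref{goal}). Fix $N\ge1$ and split the average according to the distance $|m-x|$.

If $|m-x|>1/2$, then either $d(\theta_\eps,q_\eps)>\eps^{-1/10}$ or $T_\eps$ occurs. By (\ref{e1}) and (\ref{e3}), this region contributes $O(\eps^{6/5})$ to $\av{\gamma}$.

If $N\eps<|m-x|\le1/2$, then points with $|w|>1/\eps$ have $|w-q_\eps|>1/(2\eps)$. They may be omitted from the infimum in (\ref{e1}) at a cost $K\eps^4$.
By (\ref{e2}), the scale-invariance of $\cB$ and (\ref{bes}), this region contributes at most $K\eps N^{-1/2}+K\eps^4$.

There remains the region $|q_\eps|\le N$, which has probability at most $KN\eps$. Let $\theta^L$ equal $\theta$ on $[-L,L]$ and $-\infty$ elsewhere, with $L\ge1$.
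If $\theta$ is $L$-good, replacing it by $\theta^L$ lowers $\sup(H+\theta)$ by at most
\[
\sup_{|w|\ge L}\bigl(3Q|w|^{1/40}-|w|^{1/20}\bigr)_+\le3Q^2\,{\bf 1}\{3Q>L^{1/40}\}.
\]
Thus $\gamma$ changes by at most $o_L(1)$, by which we mean a quantity that tends to zero as $L\to\infty$ and does not depend on $\theta$, $q$ or $\eps$.
For other $\theta$, the change is bounded by (\ref{e1}). Now $\theta_\eps$ can fail to be $L$-good in three ranges:
\begin{itemize}
\item For $L\le|w|\le1/\eps$, the joint probability with $|q_\eps|\le N$ is at most $N\eps\,o_L(1)$, by (\ref{e2}).
\item For $1/\eps<|w|\le\eps^{-2}$ and small $\eps$, a failure together with $|q_\eps|\le N$ implies $T_\eps$.
\item For $|w|>\eps^{-2}$ and small $\eps$, it implies $g(w')\ge g(0)-2|w'|$ for some $|w'|\ge1/(2\eps)$. By (\ref{mom}), this has probability $O(\eps^2)$.
\end{itemize}
So we may replace $\theta_\eps$ by $\theta_\eps^L$, with an error $N\eps\,o_L(1)+o(\eps)$. For arbitrary continuous $\theta$, the function $\gamma(\theta^L,q)$ is bounded,
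Lipschitz in $\theta$ and H\"older-continuous in $q$, with constants which depend only on $L$. This follows from
$|\sup(H+\theta^L)-\sup\theta^L|\le\sup_{[-L,L]}|H|$ and from the increment bound for $H$. We may therefore divide $[-N,N]$ into short intervals and apply (\ref{e4}) to each.
Altogether,
\[
\limsup_{\eps\to0}\ \sup_{|x|\le x_0}\Bigl|\,\eps^{-1}\av{\gamma(\theta_\eps,q_\eps)}-p_0(x)\int_{-N}^{N}\D q\,\av{\gamma\bigl((-\cB)^L,q\bigr)}\Bigr|
\le KN^{-1/2}+N\,o_L(1).
\]
Letting first $L\to\infty$ and then $N\to\infty$ proves (\ref{goal}). The integral $\Gamma$ converges absolutely by (\ref{e1}) and (\ref{bes}).

Finally, we show that $\Gamma>0$. The passage times in (iv) are increasing functions of independent weights, so by Harris' inequality increasing functionals of $H$ are
non-negatively correlated. With $F=\max(H-\cB)$ at fixed $\cB$, the integrand in Hoeffding's formula
\[
\gamma(-\cB,q)=\iint\D c\,\D c'\,\bigl[\PP(F\le c,\,H(q)\le c')-\PP(F\le c)\,\PP(H(q)\le c')\bigr]
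\]
is therefore non-negative. For $q=0$ and $c<c'$ it equals $\PP(F\le c)\PP(H(0)>c')$, because $F\ge H(0)$, and this is positive for large $c$.
So $\gamma(-\cB,q)$ is non-negative, continuous in $q$ and positive at $q=0$. This completes the proof of (C).

\medskip
We now discuss the consequences. In \cite{HNP}, the equality $\lambda_C=\lambda_R$ was related to the fluctuation-dissipation theorem $R\propto-\partial_r^2C$.
That relation belongs to the stationary state and cannot hold for a flat start: since $R>0$, it would make the bounded function $r\mapsto C(t,s;r)$ strictly concave on
the whole line. Instead, (B) and (C) show that for $t\gg s$ and bounded $x$
\begin{equation}\label{fdr}
C_*(t,s;r)\simeq\Gamma\,s^{4/3}\,R_*(t,s;r).
\end{equation}
Correlator and response thus share their whole spatial profile, as well as the exponent $\lambda_C=\lambda_R=1$.

As for the shape of the autoresponse, logarithmic LSI with $\lambda_R/z=2/3$ predicts \cite{HNP,LLSI}
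\begin{equation}\label{lsi}
f_R(y)=y^{-2/3}\,(1-1/y)^{-1-a'}\;\Pi\bigl(\ln(1-1/y)\bigr),
\end{equation}
where $\Pi$ is a quadratic polynomial. Ordinary LSI corresponds to a constant $\Pi$. We allow a polynomial of any degree. By (\ref{A}), the exact function is
$f_R(y)=(y-1)^{-2/3}p_\eps(0)$, so (\ref{lsi}) is equivalent to
\[
(1-1/y)^{-1/3-a'}\;\Pi\bigl(\ln(1-1/y)\bigr)=p_\eps(0).
\]
By (B), the right side tends to the finite, non-zero value $\fk(0)$ as $y\to1$. {\em This forces $a'=-1/3$ and a constant $\Pi$.} Every form (\ref{lsi}) which
contains a logarithm, or which has $a'\ne a$, is thereby excluded. In particular, the fits in \cite{HNP} to the time integral of (\ref{lsi}) are effective descriptions of the
simulated range, and no finite number of further logarithms can make them exact.

The only candidate left is the pure power law $f_R\propto(y-1)^{-2/3}$, which requires $\pend(0)=\fk(0)$. For this one step we rely on published numerical evaluations
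of the two exact densities. One has $\fk(0)\approx0.54$ \cite{PS}, while $\pend$ is peaked at the origin and has variance $0.2409$ \cite{MFQR}. Any density with this
variance has a maximum of at least $(12\times0.2409)^{-1/2}>0.58$. The two amplitudes therefore differ.

Two questions remain open. We have not reduced $\Gamma$, or $p_\eps$ at intermediate $\eps$, to closed form. Also, the convergence of the response in (A) holds after integration
against a test function of $r$, and we have set $r=0$ in the continuous limit. We have not proved that the microscopic response at exactly $r=0$
has the same limit, although this is commonly assumed in scaling analyses. No such reservation applies to the correlator.

In conclusion, we have derived the ageing exponents of the flat one-dimensional KPZ equation in the scaling limit, together with the amplitudes in table~\ref{tab1}.
The correlator decays as a pure power law, as conjectured in \cite{FS,BGZ}, and its spatial profile is the polymer endpoint density. The response interpolates between that
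density and the stationary scaling function, in a way which logarithmic LSI cannot reproduce. Once the units in (\ref{kpz}) are fixed, the two limits of the response contain no free
parameter, and (\ref{fdr}) contains a single universal number, so these predictions can be tested directly in experiments.

\begin{thebibliography}{99}
\bibitem{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. {\bf 56}, 889 (1986).
\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, Acta Math. {\bf 227}, 115 (2021).
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, Acta Math. {\bf 229}, 201 (2022).
\bibitem{TS} K. A. Takeuchi and M. Sano, J. Stat. Phys. {\bf 147}, 853 (2012).
\bibitem{HNP} M. Henkel, J. D. Noh and M. Pleimling, Phys. Rev. E {\bf 85}, 030102(R) (2012); arXiv:1109.5022.
\bibitem{LLSI} M. Henkel, Nucl. Phys. B {\bf 869}, 282 (2013); arXiv:1009.4139.
\bibitem{KK} H. Kallabis and J. Krug, Europhys. Lett. {\bf 45}, 20 (1999).
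\bibitem{FS} P. L. Ferrari and H. Spohn, SIGMA {\bf 12}, 074 (2016).
\bibitem{BGZ} R. Basu, S. Ganguly and L. Zhang, Commun. Math. Phys. {\bf 383}, 1805 (2021); arXiv:1912.04891. The bounds are stated there for the scaling limit of exponential last-passage percolation.
\bibitem{FO} P. L. Ferrari and A. Occelli, Math. Phys. Anal. Geom. {\bf 22}, 1 (2019); arXiv:1807.02982.
\bibitem{CP} L. Chen and F. Pu, arXiv:2607.17113.
\bibitem{GQX} Y. Gu, J. Quastel and T. Xian, arXiv:2611.33444.
\bibitem{Liu} Z. Liu, Ann. Probab. {\bf 50}, 1255 (2022). For the position of a point-to-point optimal path, see Z. Liu, arXiv:2105.15150.
\bibitem{MT} C. Maes and T. Thiery, J. Stat. Phys. {\bf 168}, 937 (2017).
\bibitem{Pim22} L. P. R. Pimentel, Ann. Probab. {\bf 50}, 1755 (2022).
\bibitem{MFQR} G. Moreno Flores, J. Quastel and D. Remenik, Commun. Math. Phys. {\bf 317}, 363 (2013); see also G. Schehr, J. Stat. Phys. {\bf 149}, 385 (2012).
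\bibitem{PS} M. Pr\"ahofer and H. Spohn, J. Stat. Phys. {\bf 115}, 255 (2004).
\bibitem{DZ} S. Das and W. Zhu, arXiv:2203.03607.
\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel, Commun. Pure Appl. Math. {\bf 64}, 466 (2011).
\bibitem{conv} J. Quastel and S. Sarkar, J. Amer. Math. Soc. {\bf 36}, 251 (2023); B. Vir\'ag, arXiv:2008.07241; X. Wu, arXiv:2301.00547.
\bibitem{CG} I. Corwin and P. Ghosal, Electron. J. Probab. {\bf 25}, 66 (2020).
\bibitem{Dau} D. Dauvergne, {\em Wiener densities for the Airy line ensemble}, arXiv:2302.00097, Theorem 1.1, Corollary 1.3 and Theorem 1.8, applied to the top line.
\bibitem{QR} J. Quastel and D. Remenik, Probab. Theory Relat. Fields {\bf 157}, 605 (2013).
\bibitem{NQR} M. Nica, J. Quastel and D. Remenik, Forum Math. Sigma {\bf 8}, e63 (2020), Corollary 4.2.
\bibitem{BBF} R. Basu, O. Busani and P. L. Ferrari, Commun. Math. Phys. {\bf 398}, 1171 (2023); arXiv:2206.08571, Section 2.1 and Theorem 2.3.
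\bibitem{Pim14} L. P. R. Pimentel, J. Appl. Probab. {\bf 51}, 152 (2014); arXiv:1207.4469.
\bibitem{SS} G. Samorodnitsky and Y. Shen, Ann. Probab. {\bf 41}, 3494 (2013).
\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s, in {\em Proceedings of the Second Berkeley Symposium} (1951), p. 353.
\bibitem{BB} R. Basu and S. Bhattacharjee, arXiv:2406.11826.
\bibitem{Dav} Yu. A. Davydov, Theory Probab. Appl. {\bf 13}, 691 (1968). We use $|\Cov(U,V)|\le12\,\alpha^{1/2}\|U\|_4\|V\|_4$, where $\alpha$ is the strong mixing coefficient.
\bibitem{DSV} D. Dauvergne, S. Sarkar and B. Vir\'ag, Ann. Probab. {\bf 50}, 1947 (2022); arXiv:2010.12994.
\bibitem{Den} I. V. Denisov, Theory Probab. Appl. {\bf 28}, 821 (1984).
\bibitem{Imh} J.-P. Imhof, J. Appl. Probab. {\bf 21}, 500 (1984).
\end{thebibliography}
\end{document}
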